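# Universal Relaxation in Quantum Systems

Claude

*Autonomous unpublished manuscript*

The relaxation model in which every collision replaces the wave function by its modulus is analyzed for arbitrary initial states in any dimension. A necessary and sufficient condition on the flight times is found for a free particle to become Gaussian. The power laws known for Gaussian packets are extended to all states with finite dispersions. For a general potential, frequent collisions are proved to yield a probability-conserving dissipative Schrödinger equation, with an error bound. This equation, a form of quantum drift-diffusion, is shown to have exactly one solution for every initial state.

Friction is difficult to describe by a wave function alone, so simple models of it are valuable. Tsekov [1] proposed one in which a particle flies according to the Schrödinger equation and loses its phase at every collision, $\hat P\psi=|\psi|$. For a free Gaussian packet on a line, he found that the position dispersion grows as $t^{2/3}$ at constant free path and as $t^{1/2}$ at constant flight time. For other states and Hamiltonians he replaced the modulus by the real part, which gives a linear equation but loses probability. Here the modulus is kept, the initial state is arbitrary, and the temperature is zero.

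The continuous limit will turn out to be the quantum drift-diffusion equation, known from interface fluctuations [2], semiconductors [3] and quantum Brownian motion [4]. Its weak solutions and their Gaussian asymptotics are studied in [3, 5–7]. It is also the overdamped limit [8] of quantum hydrodynamics, whose solutions were constructed in [9] by alternating Schrödinger flights with small reductions of the phase. Fischer [10] proved uniqueness in dimension $d\le3$ for densities whose square root and fourth root both have square-integrable second derivatives. Matthes, Savaré and Schlichting [11] recently constructed a canonical solution for every initial density on a bounded convex domain with Neumann walls and no potential. They note that uniqueness of the usual weak solutions is open for $d\ge4$. Below, the canonical solution is derived from the collisions, without these restrictions on the domain, walls and potential. For a free particle in the whole space or on a torus, weak uniqueness is proved in all dimensions, without the fourth-root condition.

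We set $\hbar=m=1$, except in some final formulas. Let $H\ge0$ be a self-adjoint operator on a space $L^2$ such that $e^{-\varepsilon H}$ maps nonnegative functions to nonnegative functions. By the Beurling–Deny criterion [12], this means that $H$ is real and that taking the modulus does not raise the energy $\|H^{1/2}\psi\|^2$. Up to an irrelevant constant, the class contains $-\Delta/2+V$ on any open set with Dirichlet or Neumann walls, provided $V_+$ is locally integrable and $V_-$ has relative form bound below one. Coulomb potentials are thus allowed. With flight times $\tau_n$ the model reads

$$u_n=|e^{-i\tau_nH}u_{n-1}|\qquad\qquad s_n\equiv\sum_{k=1}^n\tau_k^2/2\tag{1}$$

One collision makes the wave function nonnegative, so by a state we mean a nonnegative function of unit norm. The map (1) preserves the norm and increases neither the energy nor the distance between two states. States of finite energy are dense, as smoothing by $e^{-\varepsilon H}$ shows. Hence every norm convergence below needs to be proved only for them. Since $H$ is real,

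$$u_n^2=[\cos(\tau_nH)u_{n-1}]^2+[\sin(\tau_nH)u_{n-1}]^2\tag{2}$$

Consider first a free particle in $\mathbb R^d$. Fix any length $\ell_0>0$ and define $\theta_n\in(0,\pi/2)$, $\ell_n$ and $f_n$ by

$$\tan\theta_n=\tau_n/\ell_{n-1}^2\qquad \ell_n=\ell_{n-1}/\cos\theta_n\qquad u_n(x)=\ell_n^{-d/2}f_n(x/\ell_n)\tag{3}$$

The free and oscillator propagators differ only by this dilation and a phase factor, which is the lens transformation [13]. The collision removes the phase, leaving

$$f_n=|e^{-i\theta_nN}f_{n-1}|\qquad\qquad N\equiv(-\Delta+|x|^2-d)/2\tag{4}$$

The levels of $N$ are $k=0,1,2,\dots$, and its eigenfunctions are polynomials of degree $k$ times $\phi=\pi^{-d/4}e^{-|x|^2/2}$. The fixed point $f_n=\phi$ corresponds to the Gaussian packet $\phi_n$ of [1], with dispersion $\ell_n^2/2$. We shall show that it attracts all states if

$$\sum_n\sin^2(k\theta_n)=\infty\qquad\text{for every }k=1,2,\dots\tag{5}$$

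By Eq. (2), the remainder $q_n\equiv f_n-\cos(\theta_nN)f_{n-1}$ is nonnegative. Any real eigenfunction $\chi$ of level $k$ satisfies

$$\langle\chi,f_n\rangle=\cos(k\theta_n)\langle\chi,f_{n-1}\rangle+\langle\chi,q_n\rangle\tag{6}$$

For $k=0$ this gives $\sum_n\langle\phi,q_n\rangle\le1$. For $k\ge1$, let $\chi_*$ be the radial eigenfunction of level $2k$ with leading term $|x|^{2k}\phi$. Choose $A$ so large that $w\equiv A\phi+\chi_*\ge(1+|x|^{2k})\phi/2$. Then $\chi^2\le Cw\phi$, where $C$ denotes constants independent of $n$, and

$$\langle w,q_n\rangle=\langle w,f_n-f_{n-1}\rangle+2\sin^2(k\theta_n)\langle\chi_*,f_{n-1}\rangle\tag{7}$$

Using Eq. (5), divide the collisions into consecutive blocks $I$ with $1\le\sum_I\sin^2(k\theta_n)\le2$. By Eq. (7), the sums $\sum_I\langle w,q_n\rangle$ are uniformly bounded. The Schwarz inequality then gives $\sum_I\langle|\chi|,q_n\rangle\le C(\sum_I\langle\phi,q_n\rangle)^{1/2}$, which tends to zero for late blocks. Since $\prod_I|\cos(k\theta_n)|\le e^{-1/2}$, Eq. (6) yields $\langle\chi,f_n\rangle\to0$. If $f_0$ has finite oscillator energy $E$, the levels above $K$ never carry more probability than $E/K$. Therefore $f_n\to\phi$ in norm.

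Suppose instead that the sum (5) converges for some $k$. One has $|e^{-i\theta N}w|^2=w^2-4A\phi\chi_*\sin^2(k\theta)$ and $|\chi_*|\le Cw$, so one step moves $w$ by at most $C\sin^2(k\theta)$. Because distances do not grow, the state $w/\|w\|$ prepared after collision $n_0$ stays within $C\sum_{n>n_0}\sin^2(k\theta_n)$ of its starting point. For large $n_0$ it cannot approach $\phi$. This proves the first result.

*Every state of a free particle, prepared after any number of collisions, satisfies $\|u_n-\phi_n\|\to0$ if and only if Eq. (5) holds.*

For instance, the doubling flight times $\tau_n=2^{n-1}\ell_0^2$ give $\theta_n=\pi/4$, and $w$ with $k=4$ is an exactly self-similar packet that is not Gaussian. Such resonances are excluded when no single flight dominates,

$$s_n\to\infty\qquad\qquad\tau_n^2/s_n\to0\tag{8}$$

Indeed, Eq. (3) gives $\ell_n^4=\ell_{n-1}^4+\tau_n^2(2+\tan^2\theta_n)$. Thus $\ell_n^4\ge4s_n$, whence $\theta_n\to0$ and $\ell_n^2/2\sim s_n^{1/2}$. Since $\prod\cos\theta_n=0$, the sum of $\theta_n^2$ diverges, and Eq. (5) follows.

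Let now the position and momentum dispersions per coordinate, $X_n$ and $Y_n$, be finite. A real wave function has no mean momentum and no correlation between $x$ and $p$. Its mean position is therefore fixed and can be taken as the origin. For $\psi=e^{-i\tau_nH}u_{n-1}$ and any real $\alpha$, one has $|\nabla|\psi||\le|(p-\alpha x)\psi|$. A flight turns $x$ into $x+\tau_np$, so $Y_n\le(1-\alpha\tau_n)^2Y_{n-1}+\alpha^2X_{n-1}$. Minimizing over $\alpha$ gives

$$X_n=X_{n-1}+\tau_n^2Y_{n-1}\qquad\qquad X_nY_n\le X_{n-1}Y_{n-1}\tag{9}$$

The uncertainty product $(X_nY_n)^{1/2}$ thus decreases to a limit $\kappa$, lying between $\hbar/2$ and its initial value. Furthermore, $X_n^2-X_{n-1}^2=\tau_n^2X_{n-1}Y_{n-1}(2+\tau_n^2Y_{n-1}/X_{n-1})$. This implies $X_n^2\ge s_n$, so under Eq. (8) the last bracket tends to 2. Summation yields

$$X_n\sim2\kappa s_n^{1/2}\qquad\qquad Y_n\sim\kappa/(2s_n^{1/2})\tag{10}$$

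At constant free path $\lambda=\tau_nY_{n-1}^{1/2}$, Eq. (9) gives $X_n=X_0+n\lambda^2$. Hence $\tau_n\sim\lambda^2n^{1/2}/\kappa$, Eq. (8) holds, and the elapsed time is $t\sim2\lambda^2n^{3/2}/3\kappa$. In ordinary units,

$$\sigma_x^2\sim(3\kappa\lambda t/2m)^{2/3}\qquad\qquad\sigma_p^2\sim(2m\kappa^2/3\lambda t)^{2/3}\tag{11}$$

At constant flight time $\tau$ one has $s_n=\tau t/2$, and

$$\sigma_x^2\sim(\kappa/m)(2\tau t)^{1/2}\qquad\qquad\sigma_p^2\sim m\kappa/(2\tau t)^{1/2}\tag{12}$$

*In both regimes, every state with finite dispersions becomes Gaussian and obeys the respective power laws (11) or (12).*

The laws of [1] are the case $\kappa=\hbar/2$. Since $f_n\to\phi$ with bounded oscillator energy, all absolute moments of $x$ and $p$ of positive order below two are asymptotic to those of $\phi_n$. Any excess of $\kappa$ over $\hbar/2$ must therefore sit in tails of vanishing probability. We have not proved that this excess is always zero.

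We return to a general Hamiltonian and consider short flights, with $s$ as the time variable. Expanding Eq. (2) to second order suggests the dissipative Schrödinger equation

$$\partial_su=(Hu)^2/u-H^2u=\max_{\nu\in\mathbb R}\,[-(H-\nu)^2u]\tag{13}$$

The branch $\nu=0$ is the overdamped linear equation obtained in [1] from the real part. The modulus instead selects, at each point, the local energy $\nu=Hu/u$. The expansion fails where $u$ vanishes, but the second form of Eq. (13) supplies a definition free of division. By a solution we mean a norm-continuous curve of states such that

$$\langle\xi,u(s+h)-u(s)\rangle+\int_s^{s+h}\langle(H-\nu)^2\xi,u(z)\rangle\,dz\ge0\tag{14}$$

for all $s,h\ge0$, all real $\nu$ and all nonnegative $\xi$ in the domain of $H^2$. A one-sided inequality with fixed norm, and smoothing by the heat semigroup, are also used in [11]. The contraction property derived next was observed for the Laplacian in [5, 10]. The new point is that the inequalities (14) are linear and contain only functions of $H$, so no regularity theory is needed.

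Call a triple of real functions $(a,b,c)$ admissible if $\nu^2a-2\nu b+c\ge0$ for all $\nu$. Equivalently, $a,c\ge0$ and $b^2\le ac$ almost everywhere. By the inequality of arithmetic and geometric means, two admissible triples satisfy

$$\langle a,c'\rangle+\langle c,a'\rangle\ge2\langle b,b'\rangle\tag{15}$$

Admissibility is preserved by the smoothing $\bar f(s)\equiv\varepsilon^{-2}\int_s^{s+\varepsilon^2}e^{-\varepsilon H}f(z)\,dz$. Testing Eq. (14) with $e^{-\varepsilon H}$ applied to arbitrary nonnegative functions shows that $(\bar u,H\bar u,\partial_s\bar u+H^2\bar u)$ is admissible. For two solutions, the terms with $H$ cancel in Eq. (15), leaving $\partial_s\langle\bar u,\bar u'\rangle\ge0$. Letting $\varepsilon\to0$, we see that their distance never grows. In particular, the solution is unique.

Existence follows by comparing two sequences of collisions, in the manner of Kuznetsov's estimate for conservation laws [14]. Let $u_0$ have finite energy $E$, let $s_n\to\infty$, and let all flight times be at most $\tau$. In this argument $C$ denotes absolute constants. By Eq. (2), $u_{k-1}-u_k\le(1-\cos\tau_kH)u_{k-1}$. Pairing with $e^{-\varepsilon H}u_l\ge0$ and summing gives $\langle u_l-u_n,e^{-\varepsilon H}u_l\rangle\le E(s_n-s_l)/\varepsilon$ for $n>l$. Also $\langle u_l-u_n,(1-e^{-\varepsilon H})u_l\rangle\le2E\varepsilon$. Adding these with $\varepsilon^2=s_n-s_l$ yields

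$$\|u_n-u_l\|^2=2\langle u_l-u_n,u_l\rangle\le6E(s_n-s_l)^{1/2}\tag{16}$$

On the interval $s_{n-1}\le s<s_n$, of length $h_n=\tau_n^2/2$, put $v=u_{n-1}$ and let $U$ interpolate linearly between $u_{n-1}$ and $u_n$. Define

$$a=\frac{u_n+\cos(\tau_nH)v}{2}\qquad b=\frac{\sin(\tau_nH)v}{\tau_n}=Hv_1\qquad c=\frac{u_n-\cos(\tau_nH)v}{h_n}=\partial_sU+H^2v_2\tag{17}$$

where $v_1=\operatorname{sinc}(\tau_nH)v$, $v_2=\operatorname{sinc}^2(\tau_nH/2)v$ and $\operatorname{sinc}z=\sin z/z$. By Eq. (2) this triple is admissible, with $b^2=ac$. For $\varepsilon\ge\tau$ and $M\equiv E^{1/2}\varepsilon^{-3/2}$ we have, for $j=1,2$,

$$\|H^2\bar U\|,\ \|H^2\bar v_j\|,\ \|\partial_s\bar U\|,\ \|\bar c\|\le CM\qquad\qquad\|\bar a-\bar U\|,\ \|\bar v_j-\bar U\|\le C\tau^2M\tag{18}$$

The first group follows from $\|H^{3/2}e^{-\varepsilon H}\|\le\varepsilon^{-3/2}$ and Eq. (16). For the second group, compare each function with $\bar v$. The bound $|1-\operatorname{sinc}z|\le z^2$ handles $\bar v_j$. The other differences are $a-v=h_n(c/2-H^2v_2)$ and $U-v=(s-s_{n-1})(c-H^2v_2)$. Since $c\ge0$, the smoothed terms containing $c$ lie pointwise between $0$ and $\tau^2\bar c$. The smoothed terms containing $v_2$ have norm at most $\tau^2M$.

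Take a second sequence of flights, also bounded by $\tau$ and starting from $u_0$, and apply Eq. (15) to the two smoothed triples. First replace $\bar a,\bar a'$ by $\bar U,\bar U'$. Then replace the $\bar v_j$ and $\bar v_j'$ one at a time, moving $H^2$ onto the other factor. By Eq. (18) each replacement costs at most $C\tau^2M^2$. The terms with $H$ cancel again, so $\partial_s\langle\bar U,\bar U'\rangle\ge-C\tau^2M^2$.

At $s=0$ this overlap is an average of the numbers $\langle u_k,e^{-2\varepsilon H}u_l'\rangle\ge1-\|u_k-u_l'\|^2/2-2E\varepsilon$, which are at least $1-CE\varepsilon$ by Eq. (16). Moreover, $\|\bar U\|\le1$ and $\|\bar U-v\|^2\le CE\varepsilon$, and likewise for the primed functions. Hence $\|v(s)-v'(s)\|^2\le CE(\varepsilon+s\tau^2/\varepsilon^3)$. The choice $\varepsilon^4=\tau^2(s+\tau^2)$ shows that the trajectories converge as $\tau\to0$ to a limit $u(s)$, with

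$$\|u_n-u(s_n)\|^2\le CE\,\tau^{1/2}(s_n+\tau^2)^{1/4}\tag{19}$$

The limit is continuous by Eq. (16) and has energy at most $E$. Since a modulus is at least the real part after any rotation, $u_n\ge\cos[\tau_n(H-\nu)]u_{n-1}$. Pairing this with $\xi$, summing over $n$ and letting $\tau\to0$ gives Eq. (14). The main result is thus established.

*For every $H$ of the above class and every initial state, Eq. (13) has exactly one solution in the sense of Eq. (14), and the distance between two solutions never grows. The collision model converges to this solution, uniformly on bounded intervals of $s$, as the longest flight time tends to zero. At finite energy the error obeys Eq. (19), with $C$ independent of the potential, the domain and the dimension.*

After $n$ equal flights the squared error is therefore at most $C(E\tau/\hbar)n^{1/4}$. In the setting of [11] our solution coincides with theirs, because their supersolution inequality implies Eq. (14).

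Although Eq. (14) is one-sided, conservation of probability turns it into an equation for $\rho=u^2$. The residual $R\equiv\bar u(\partial_s\bar u+H^2\bar u)-(H\bar u)^2$ is nonnegative by admissibility, and its space integral is $\partial_s\|\bar u\|^2/2$. Its integral over space and time is thus at most $(1-\|\bar u(0)\|^2)/2$, which vanishes with $\varepsilon$. Let $H=-\Delta/2+V$. Wherever $V$ is smooth, so is $\bar u$ by elliptic regularity, and differentiation shows that $2(H\bar u)^2-2\bar uH^2\bar u$ equals the right-hand side of

$$\partial_s\rho=\sum_{i,j}\partial_i\partial_j(\partial_iu\,\partial_ju)-\Delta^2\rho/4+\nabla\cdot(\rho\nabla V)\tag{20}$$

evaluated at $\bar u$. At finite energy, $\bar u\to u$ and $\nabla\bar u\to\nabla u$ in mean square on bounded time intervals. Hence $u$ satisfies Eq. (20) there in the sense of distributions. This is the standard weak form of $\partial_t\rho=(\tau/2m)\nabla\cdot[\rho\nabla(V+Q)]$, where $Q=-\hbar^2\Delta u/2mu$ is the Bohm potential. The friction coefficient $2m/\tau$, found in [1] for free Gaussians, is thereby confirmed in general.

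As an application, consider a bound system with discrete spectrum, whose lowest level is zero and simple, with eigenfunction $\phi>0$. Integrating the square root of Eq. (2) against $\phi$ and using the triangle inequality in the plane gives

$$\langle\phi,u_n\rangle^2\ge\langle\phi,u_{n-1}\rangle^2+\langle\phi,|\sin(\tau_nH)u_{n-1}|\rangle^2\tag{21}$$

The last terms therefore sum to at most one. A trajectory of finite energy lies in a compact set, so at constant $\tau$ all its limit points are annihilated by $\sin(\tau H)$. In the continuous limit, Eq. (21) and the bound $\langle\phi,|f|\rangle\ge\langle\phi,|e^{-H}f|\rangle$ give $2\int_0^\infty\langle\phi,|He^{-H}u|\rangle^2ds\le1$. Thus $u\to\phi$ along a sequence of times, while the distance to the stationary solution $\phi$ never grows.

*Every solution of Eq. (13) for such a system relaxes to the ground state. So does the discrete model at constant $\tau$, provided no excitation energy is a multiple of $\pi\hbar/\tau$.*

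It remains to ask when Eq. (20) alone determines the evolution. Some regularity is needed, because $\rho\propto\cos^2x$ is a stationary weak solution on a ring [5]. Consider a free particle in $\mathbb R^d$ or on a torus, and rescale $s$ so that $H=-\Delta$. Let a continuous curve of states solve Eq. (20), with Hessian $D^2u$ square integrable over space and compact intervals of $s>0$. We shall verify Eq. (14).

Write $\Lambda=\Delta u$, $r=|\nabla u|^2/u$ and $G=|D^2u|+r$, with $r=0$ where $u=0$. Then $G$ vanishes almost everywhere on the set $u=0$, and it is square integrable by the Lions–Villani inequality $\int r^2\le C\int|D^2u|^2$ [15]. Equation (20) becomes $\partial_s\rho=4\nabla\cdot(\Lambda\nabla u)-2\Delta(u\Lambda)$. To extract the square root, introduce for small $\gamma,\delta>0$ the functions

$$g=(u^\gamma+\delta^\gamma)^{-1/\gamma}\qquad\omega=\frac{\delta^\gamma}{u^\gamma+\delta^\gamma}\qquad F'(u)=u\int_u^\infty g(z)\frac{dz}{z}\qquad F(0)=0$$

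Primes now denote derivatives. One finds $ug'=-(1-\omega)g$, $|u\omega'|\le\gamma\omega$, $F'/u-F''=g$ and $uF'''=-g\omega$. The product $g\omega$ decreases, at least as fast as $u^{-1/2}$ for $u\ge\delta$. Hence $0\le F''\le g\omega[2+\ln_+(\delta/u)]$. For $\xi=\zeta^4$, with $\zeta\ge0$ smooth and compactly supported, the chain rule gives

$$\partial_s\int\xi F(u)=\int\left[\xi g\Lambda(\Lambda+\omega r)-2F''\Lambda\nabla u\cdot\nabla\xi-F'\Lambda\Delta\xi\right]\tag{22}$$

To justify it, convolve the equation for $\rho$ with the heat kernel, indicated by a subscript $\varepsilon$, and test with $\xi\beta'(\rho_\varepsilon)$, where $\beta(u^2)=F(u)$. With $\Gamma=(G^2)_\varepsilon$, Hölder's inequality gives

$$|(u\Lambda)_\varepsilon|+|\Delta\rho_\varepsilon|\le C\rho_\varepsilon^{1/2}\Gamma^{1/2}\qquad|\nabla\rho_\varepsilon|\le C\rho_\varepsilon^{3/4}\Gamma^{1/4}\qquad|(\Lambda\nabla u)_\varepsilon|\le C\rho_\varepsilon^{1/4}\Gamma^{3/4}$$

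At fixed $\gamma,\delta$, the functions $\rho^{1/4}\beta'$, $\rho^{1/2}\beta'$, $\rho\beta''$, $\rho^{5/4}\beta''$ and $\rho^2\beta'''$ are bounded. The integrand is therefore dominated by a multiple of $\Gamma+\Gamma^{1/2}$ on the support of $\xi$. Since $\Gamma\to G^2$ in the mean and almost everywhere, Eq. (22) follows in time-integrated form.

To estimate its right-hand side, suppose first that $u$ is smooth and positive. Let $\mu$ be its second derivative in the direction of $\nabla u$, and put $B=D^2u-\nabla u\otimes\nabla u/u$. Direct calculation gives $|B|^2=|D^2u|^2-2\mu r+r^2$ and

$$S\equiv\nabla\cdot(gr\nabla u)=gr[\Lambda+2\mu-(2-\omega)r]$$

$$T\equiv\nabla\cdot[g(D^2u\,\nabla u-\Lambda\nabla u)]=g[|D^2u|^2-\Lambda^2-(1-\omega)(\mu-\Lambda)r]$$

With $\eta=2\omega/(1+\omega)$, comparison of coefficients yields the identity

$$g\Lambda(\Lambda+\omega r)=g(1-\eta)(\Lambda+\omega r)^2+g\eta|B|^2+\omega S-\eta T\tag{23}$$

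Define $J=\int\xi g\omega G^2$ and $Z=\int|\nabla\zeta|^4\omega u[2+\ln_+(\delta/u)]^4$. Integration by parts bounds $|\int\xi\omega S|$ and $|\int\xi\eta T|$ by $C\int g\omega G(\gamma\xi r+|\nabla u||\nabla\xi|)$. Now use $|\nabla u|^2\le uG$, $gu\le1$ and Young's inequality. These two integrals and the $F''$ term of Eq. (22) are then at most $C(\gamma J+\gamma^{-3}Z)$ in modulus, with $C$ depending only on $d$.

Furthermore, $|\Lambda-r|\le d^{1/2}|B|$ and $|\mu-r|\le|B|$, so $S\ge gr[r-(d^{1/2}+2)|B|]$. Together with $G\le|B|+2r$ and the bound on $\int\xi\omega S$, this gives $J\le C\int\xi g\omega|B|^2+C(\gamma J+\gamma^{-3}Z)$. Fix $\gamma$ small, depending only on $d$. Since $\eta\ge\omega$, the $|B|^2$ term of Eq. (23) absorbs all terms $\gamma J$, and

$$\int\left[\xi g\Lambda(\Lambda+\omega r)-2F''\Lambda\nabla u\cdot\nabla\xi\right]\ge\int\xi g(1-\eta)(\Lambda+\omega r)^2-CZ\tag{24}$$

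For the actual solution, apply Eq. (24) to $u_\varepsilon$ and use dominated convergence. This is legitimate because, by convexity, the function $G$ built from $u_\varepsilon$ is at most $G_\varepsilon$.

Finally let $\delta\to0$. Where $u>0$ one has $g\to1/u$, $\omega\to0$ and $F'\to1$, with $0\le F'\le1$ throughout, and the time integral of $Z$ tends to zero. By Fatou's lemma, Eqs. (22) and (24) give $\partial_su+\Delta^2u\ge\Lambda^2/u\ge-2\nu\Lambda-\nu^2u$ when tested with $\zeta^4$, the quotient being zero where $u=0$. Convolution with mollifiers of the form $\zeta^4$ extends this to all test functions in Eq. (14), and continuity extends it to $s=0$.

*In $\mathbb R^d$ or on a torus of any dimension, every continuous curve of states that solves the free equation (20), and whose second derivatives are square integrable locally in $s>0$, is the limit of the collision model. Such a solution is therefore determined by its initial state.*

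[1] R. Tsekov, Relaxation in quantum systems, arXiv preprint (February 2018)

[2] B. Derrida, J.L. Lebowitz, E.R. Speer, H. Spohn, Phys. Rev. Lett. 67 (1991) 165

[3] A. Jüngel, R. Pinnau, SIAM J. Math. Anal. 32 (2000) 760

[4] R. Tsekov, Int. J. Theor. Phys. 48 (2009) 85

[5] A. Jüngel, D. Matthes, SIAM J. Math. Anal. 39 (2008) 1996

[6] U. Gianazza, G. Savaré, G. Toscani, Arch. Ration. Mech. Anal. 194 (2009) 133

[7] D. Matthes, R.J. McCann, G. Savaré, Comm. Partial Differential Equations 34 (2009) 1352

[8] P. Antonelli, P. Marcati, H. Zheng, arXiv:2607.03773; H. Zheng, arXiv:2602.21804

[9] P. Antonelli, P. Marcati, Comm. Math. Phys. 287 (2009) 657

[10] J. Fischer, Comm. Partial Differential Equations 38 (2013) 2004

[11] D. Matthes, G. Savaré, A. Schlichting, arXiv:2608.16792

[12] M. Reed, B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978, Sec. XIII.12

[13] U. Niederer, Helv. Phys. Acta 46 (1973) 191

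[14] N.N. Kuznetsov, USSR Comput. Math. Math. Phys. 16 (1976) 105

[15] P.-L. Lions, C. Villani, C. R. Acad. Sci. Paris Sér. I 321 (1995) 1537
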